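\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hp}{H^{\mathrm{pr}}}

\begin{document}

\title[Integral top degree cohomology]{The integral top degree cohomology of principal congruence subgroups of $SL_n/\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
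\subjclass[2020]{Primary 11F75; Secondary 11F67, 19D50, 20J06}

\begin{abstract}
Let $\Gamma\subset SL_n(\Z)$ be the principal congruence subgroup of level $N\geq 3$. Schwermer used Eisenstein series to extend complex cuspidal classes of degree $\cd(\Gamma)=n(n-1)/2$ from the Borel--Serre faces whose Levi blocks have size at most two. We solve this extension problem over $\Z$: every compatible family of integral classes on these faces comes from an integral class of $\Gamma$. This gives an integral form of his theorem, and corrects its dimension formula.

For blocks of size three there is a finite obstruction group which, away from $6N$, is $\bigoplus_{p\mid N}K_3(\F_p)$. Over a field of any characteristic we determine the graded pieces of a filtration of the whole top degree cohomology, for all types of faces, in terms of the primitive classes of the Levi blocks and their residues. Finally, if $N=3^\nu M$ with $\nu$ large, the top degree cohomology has $3$-torsion for every $n\geq4$, and for $n=4$ it contains non-zero classes which vanish on the entire boundary.
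\end{abstract}

\maketitle

\section{Introduction}

\subsection{ }
Let $N\geq3$, let $\Gamma=\Gamma_n(N)$ be the kernel of $SL_n(\Z)\to SL_n(\Z/N)$, and let $X=SL_n(\R)/SO(n)$. The group $\Gamma$ is torsion-free of cohomological dimension $\cd=n(n-1)/2$. The Borel--Serre compactification of $\Gamma\backslash X$ has one face $e'(Q)$ for each $\Gamma$-conjugacy class of parabolic $\Q$-subgroups $\sQ$ \cite{BS}. The \emph{type} of $\sQ$, or of its face, is the ordered list $c=(n_1,\dots,n_r)$ of the sizes of the Levi blocks.

In \cite{S2} Schwermer studies $H^{\cd}(\Gamma,\C)$ by means of Eisenstein series. A face can carry cuspidal cohomology in this degree only if its blocks have size at most three. His main theorem concerns an associate class $\{\sP\}$ with blocks of size at most two. It attaches Eisenstein classes to the cuspidal classes on the faces $e'(Q)$, $\sQ\in\{\sP\}$, and gives a formula for the dimension of their span. Such an analytic construction gives no control of denominators, and it does not see torsion.

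We treat the same question with coefficients in $\Z$, or in a field of arbitrary characteristic. Eisenstein series are replaced by finite sums of products of modular symbols.

\subsection{ }
A face is homotopy equivalent to its closure, so a class on $e'(Q')$ can be restricted to $e'(Q)$ if $\sQ\subset\sQ'$. A family of classes $\phi_Q\in H^{\cd}(e'(Q),R)$ on some set of faces is \emph{compatible} if it is respected by these restrictions. A class on a face, or on $\Gamma\backslash X$, is \emph{primitive} if it vanishes on all smaller faces.

Suppose that $\sQ$ has $r$ blocks of size two and no larger ones. Then the primitive classes on $e'(Q)$ form the module $H^1(X(N),R)^{\otimes r}$, where $X(N)$ is the compact modular curve, of genus $g$ say. For $R=\C$ this is the cuspidal cohomology of the face. Put $\beta_0=1$ and
\begin{equation}\label{beta}
\beta_n=\frac{2\,|SL_n(\Z/N)|}{N^{n(n-1)/2}}\quad(n\geq1),\qquad
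s(t)=\Big(\sum_{n\geq0}\frac{(-t)^n}{\beta_n}\Big)^{-1}.
\end{equation}

\begin{theorem}\label{main}
Let $n\geq3$ and $N\geq3$, and let $R$ be $\Z$ or a field.
\begin{enumerate}
\item[(i)] Every compatible family on the faces whose blocks have size at most two is the restriction of a class in $H^{\cd}(\Gamma,R)$.
\item[(ii)] Let $\{\sP\}$ be the associate class with $r$ blocks of size two and $n-2r$ blocks of size one. A family $(\phi_Q)_{\sQ\in\{\sP\}/\Gamma}$ of primitive classes is the restriction of a class in $H^{\cd}(\Gamma,R)$ if and only if the following holds: whenever two adjacent blocks of size one are merged, the sum of the $\phi_Q$ over the cusps of the new block is zero. The class can then be chosen to vanish on all other faces which have at most $r$ blocks of size two and no larger ones. These families form a free $R$-module whose rank is the coefficient of $t^{n-2r}$ in
\begin{equation}\label{rank}
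\beta_n\,(2g/\beta_2)^r\,s(t)^{r+1}.
\end{equation}
\end{enumerate}
\end{theorem}

The rank agrees with the formula in \cite[Theorem 1.2]{S2} if $n-2r\leq1$. It is smaller otherwise, because the condition at the cusps is missing there; see Section \ref{comparison}.

In view of the range of cuspidal cohomology, one might hope for two further statements over $\Z$: that (i) remains true for blocks of size at most three, and that for $n\geq4$ a class is determined by its restrictions to the faces. Both are false. The first fails by a finite amount which does not depend on $n$.

\begin{theorem}\label{three}
Let $O_3$ be the group of compatible integral families on the proper faces for $\Gamma_4(N)$, modulo the restrictions of classes in $H^6(\Gamma_4(N),\Z)$.
\begin{enumerate}
\item[(i)] The group $O_3$ is finite. For every $n$, each compatible family with coefficients in $\Z[1/|O_3|]$ on the faces whose blocks have size at most three is the restriction of a class in $H^{\cd}(\Gamma_n(N),\Z[1/|O_3|])$.
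\item[(ii)] For a prime $\ell\nmid6N$, the $\ell$-part of $O_3$ is isomorphic to that of
\[
\bigoplus_{p\mid N}K_3(\F_p)=\bigoplus_{p\mid N}\Z/(p^2-1).
\]
\end{enumerate}
\end{theorem}

Thus the bound two in Theorem \ref{main}(i) cannot be raised; take $N=11$ and $\ell=5$.

\begin{theorem}\label{torsion}
Let $M\geq1$ and $N=3^\nu M$, with $\nu$ sufficiently large in terms of $M$. Then $H^6(\Gamma_4(N),\Z)$ contains a class of order $3$ whose restriction to the Borel--Serre boundary is zero. For every $n\geq4$, the group $H^{\cd}(\Gamma_n(N),\Z)$ contains an elementary abelian $3$-group of rank $N^{\cd-6}$.
\end{theorem}

So blocks of size larger than three cannot be ignored outside characteristic zero. Our structural result allows all of them. Let $k$ be a field, and let $\Hp_m$ be the space of primitive classes in the top degree cohomology of $\Gamma_m(N)$ over $k$. The primitive classes on a face of type $c$ form the space $\Hp_{n_1}\otimes\dots\otimes\Hp_{n_r}$. In Section \ref{residues} we define $SL_m(\Z/N)$-invariant surjections
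\[
\res:\Hp_m\longrightarrow O_m(k).
\]
One has $O_1(k)=k$ and $O_2(k)=0$. For $m\geq3$ one has $O_m(k)=0$ unless the characteristic of $k$ divides $|SL_m(\Z/N)|$.

Let $n_i=1$ and $i<r$. A family of primitive classes on the faces of type $c$ satisfies the \emph{residue condition at $i$} if
\begin{equation}\label{rescond}
\sum_{\sQ\subset\sQ'}\res_{i+1}(\phi_Q)=0
\end{equation}
for each face $e'(Q')$ of the type obtained by merging the blocks $i$ and $i+1$. The sum is over the faces of type $c$ in the boundary of $e'(Q')$, and $\res_{i+1}$ is $\res$ on the factor $i+1$. Let $Z_c$ be the space of families which satisfy all these conditions. Write $c'\prec c$ if $c'$ has the smaller entry at the first place from the right where the two types differ. Let $F_c$ consist of the classes of $\Gamma$ which vanish on all faces of types $c'\prec c$.

\begin{theorem}\label{field}
For every field $k$ and every type $c$, restriction maps $F_c$ onto $Z_c$. Hence $H^{\cd}(\Gamma,k)$ has an $SL_n(\Z/N)$-stable filtration with graded pieces $Z_c$. If $h_n$, $\pi_n$, $\kappa_n$ are the dimensions of $H^{\cd}(\Gamma_n(N),k)$, $\Hp_n$, $O_n(k)$, and $h_0=1$, then
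\begin{equation}\label{series}
\Big(\sum_{n\geq0}h_n\frac{t^n}{\beta_n}\Big)^{-1}
=1-\sum_{n\geq1}\Big(\pi_n+\sum_{m=1}^{n-1}(-1)^{n-m}\kappa_m\Big)\frac{t^n}{\beta_n}.
\end{equation}
\end{theorem}

The closest earlier integral results are due to Miller, Patzt and Putman \cite{MPP}. For prime level they prove the case $r=0$ of Theorem \ref{main}(ii), and they produce a further quotient attached to one type with a single block of size two.

Section \ref{faces} expresses the restriction maps in terms of symbols, and Section \ref{residues} introduces the residues. The classes are constructed in Section \ref{construction}. Theorems \ref{three} and \ref{torsion} are completed in Sections \ref{obstruction} and \ref{interior}. Section \ref{comparison} discusses earlier work and the origin of the methods.

\specialsection*{Notation and conventions}

(1) We write $A=\Z/N$, and $SL_n^\pm(A)$ for the group of matrices of determinant $\pm1$. Since $N\geq3$, this group is $GL_n(\Z)/\Gamma_n(N)$. The coefficient ring $R$ is a field or a subring of $\Q$, and is usually left out of the notation.

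(2) The letters $U,V,W$ denote free $A$-modules of finite rank. A \emph{summand} is a free submodule with free quotient. An \emph{orientation} of $V\neq0$ is a generator of its top exterior power, taken up to sign; the zero module has a single orientation. If $V$ and a proper summand $U$ are oriented, then so is $V/U$.

\section{The faces and their cohomology in the top degree}\label{faces}

The material of this section is essentially known. We fix the identifications which are needed later.

\subsection{Steinberg modules}
A parabolic $\Q$-subgroup $\sQ$ of type $(n_1,\dots,n_r)$ is the stabilizer of a flag in $\Q^n$. Consider the finite integral combinations of complete flags which refine this flag. Let $\St_Q$ be the group of those combinations which become zero when the subspace of dimension $j$ is forgotten, for each $j$ which is not a dimension in the flag of $\sQ$. For $\sQ=SL_n$ this is the Steinberg module $\St_n$, and in general $\St_Q\cong\bigotimes_i\St_{n_i}$.

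Let $\overline X=\bigsqcup_{\sQ}e(Q)$ be the partial compactification of Borel and Serre.

\begin{lemma}\label{corners}
The cohomology $H_c^*(\overline{e(Q)},\Z)$ is $\St_Q$, placed in degree $\cd$. For $\sQ\subset\sQ'$ the restriction $\St_{Q'}\to\St_Q$ discards the complete flags which do not refine the flag of $\sQ$. Alternating sums of these maps give an exact sequence
\begin{equation}\label{resolution}
0\to\St_n\to\bigoplus_{r=2}\St_Q\to\dots\to\bigoplus_{r=n}\St_Q\to\Z\to0,
\end{equation}
where each sum is over the $\sQ$ with the indicated number $r$ of blocks.
\end{lemma}

\begin{proof}
The stratum $e(Q)$ is a Euclidean space of dimension $\cd+n-r$. It is oriented by an orientation of $X$ and the order of the simple roots. The stratification therefore computes $H^*_c(\overline{e(Q)},\Z)$ by the augmented chain complex of the Tits building of the Levi quotient, with the chambers in degree $\cd$. The Solomon--Tits theorem gives the first claim. Restriction to a closed union of strata is the projection of these complexes, which gives the second.

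The constant sheaf of $X$, extended by zero to the manifold with corners $\overline X$, is resolved by the constant sheaves of the closed faces. Apply $H_c^*$ to this resolution. As $X$ is a Euclidean space of dimension $\cd+n-1$, we obtain (\ref{resolution}).
\end{proof}

The group $\Gamma_Q=\Gamma\cap\sQ(\Q)$ acts freely and cocompactly on $\overline{e(Q)}$. Hence $H^{\cd-q}(e'(Q),R)=H_q(\Gamma_Q,\St_Q\otimes R)$, compatibly with restriction. The resolution (\ref{resolution}) gives a spectral sequence
\begin{equation}\label{ss}
E^1_{d,q}=\bigoplus_{\substack{\sQ\bmod\Gamma\\ r=n-d}}H_q(\Gamma_Q,\St_Q\otimes R)\ \Longrightarrow\ H_{d+q}(\Gamma,R),
\end{equation}
natural for inclusions of groups $\Gamma$. By its origin in the resolution of sheaves, the edge map $H_{n-1}(\Gamma,R)\to E^1_{n-1,0}$ is, under Poincar\'e duality, the map $H_c^{\cd}(\Gamma\backslash X,R)\to H^{\cd}(\Gamma\backslash X,R)$.

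\subsection{Symbols}
The group $SL_n^\pm(A)$ acts on $(\St_n\otimes R)_\Gamma=H^{\cd}(\Gamma,R)$. So we may regard this module as a functor $H(V)$ of an oriented module $V$ of rank $n$. We write $H_n$ for this functor in rank $n$; note that $H_0=H_1=R$.

A basis of $V$ in the given orientation defines a \emph{symbol} $[v_1,\dots,v_n]\in H(V)$. It is the image of the standard apartment, that is, of the alternating sum of the $n!$ coordinate flags. Symbols are alternating under permutations, and do not change when a vector changes sign. By Ash and Rudolph \cite{AR} the integral apartments span $\St_n$, so the symbols span $H(V)$.

The signed shuffle of flags is an equivariant map $\St_a\otimes\St_b\to\St_{a+b}$. It induces a product $H(U)\otimes H(W)\to H(U\oplus W)$ which concatenates symbols. The relation $[v_1,v_2]=[v_1+v_2,v_2]+[v_1,v_1+v_2]$ is clear from the definition. For $n\geq2$ it gives
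\begin{equation}\label{threeterm}
\begin{split}
[v_1,\dots,v_n]={}&\big([v_1]-[v_1+v_2]\big)[v_2,v_3,\dots,v_n]\\
&-\big([v_2]-[v_1+v_2]\big)[v_1,v_3,\dots,v_n].
\end{split}
\end{equation}
In particular, the $SL_n^\pm(A)$-coinvariants of $H_n$ vanish for $n\geq2$.

For functors $Y_i$ of oriented modules of rank $n_i$ we put
\[
(Y_1\circ\dots\circ Y_r)(V)=\bigoplus_{0=V_0\subset\dots\subset V_r=V}\ \bigotimes_iY_i(V_i/V_{i-1}).
\]
The sum is over flags of oriented summands with $\rk V_i/V_{i-1}=n_i$, where $V$ keeps its orientation. Factors of rank zero are omitted. Tensors are written $y_1|\cdots|y_r$.

The group $SL_n^\pm(A)$ is transitive on the oriented flags of type $c$ in $A^n$. The stabilizer of the standard one is the image of the stabilizer in $GL_n(\Z)$ of the standard rational flag. Hence these oriented flags correspond to the faces of type $c$, and there are $\beta_n/(\beta_{n_1}\cdots\beta_{n_r})$ of them. Since $\Gamma_Q$ maps onto $\prod\Gamma_{n_i}(N)$, we get
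\[
\bigoplus_{\sQ\text{ of type }c,\ \mathrm{mod}\ \Gamma}H^{\cd}(e'(Q),R)=(H_{n_1}\circ\dots\circ H_{n_r})(A^n).
\]

We denote restriction to these faces by $\Delta_c$. By Lemma \ref{corners}, all restriction maps are obtained by iterating the coassociative map $\Delta=\sum_{a+b=n}\Delta_{a,b}$ given by
\begin{equation}\label{coproduct}
\Delta[v_1,\dots,v_n]=\sum_{I\subset\{1,\dots,n\}}\mathrm{sgn}(I)\,[v_I]\,\big|\,[v_{I^c}\bmod\langle v_I\rangle].
\end{equation}
Here $\mathrm{sgn}(I)$ is the sign of the shuffle which moves $I$ to the front. Write $\Delta x=\sum x'|x''$, and $|x|$ for the rank. Checking on symbols, we find
\begin{equation}\label{bialgebra}
\Delta(xy)=\sum(-1)^{|x''||y'|}\,x'y'\,|\,x''y''.
\end{equation}
Let $\overline\Delta=\sum_{a,b>0}\Delta_{a,b}$. Its kernel in positive rank is the primitive part $\Hp(V)$.

\subsection{The complex of faces}
For $V$ of rank $n\geq1$, let $\Omega_d(V)$ be the sum of the modules $(H_{n_1}\circ\dots\circ H_{n_r})(V)$ with $r=n-d$ and all $n_i>0$. It is a chain complex under
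\[
\delta(x_1|\cdots|x_r)=\sum_i(-1)^{i-1}x_1|\cdots|\overline\Delta x_i|\cdots|x_r,
\]
namely the row $q=0$ of (\ref{ss}). Let $\D_d(V)$ be its homology, and put $\Omega(0)=R$ in degree $0$. Then $\D_{n-1}(V)=\Hp(V)$, and $\D_{n-2}(V)$ is the module of compatible families on the proper faces modulo those which extend.

\begin{lemma}\label{low}
We have $\D_0(V)=R$, and $\D_1(V)=0$ for $n\geq3$. For $m\leq3$, the kernel and the image of $\overline\Delta$ on $H_m$ are direct summands. For $d\leq2$ and every $R$-module $B$, the map $B\otimes\D_d(V)\to H_d(B\otimes\Omega(V))$ is bijective.
\end{lemma}

\begin{proof}
By (\ref{ss}) we have $\D_0=R$, and $\D_1$ is the quotient of $H_1(\Gamma,R)$ by the images of the $H_1(\Gamma_Q,R)$ with $\sQ$ minimal. For $n\geq3$ the group $\Gamma$ is generated by unipotent elements \cite{BLS,Me}, so $\D_1=0$.

The group $\Gamma_2(N)$ is free, so $H_2$, $\Omega_0$ and $\Omega_1$ are free modules. It follows that the differentials $\Omega_1\to\Omega_0$ and $\Omega_2\to\Omega_1$ have free images which are direct summands. Their kernels are then direct summands too. The last assertion follows from this and the right exactness of the tensor product.
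\end{proof}

\section{Residues of primitive classes}\label{residues}

\subsection{The residue map}

\begin{lemma}\label{invariant}
Let $V$ have rank at least two, let $v\in V$ be unimodular, and let $z\in\Omega_d(V/\langle v\rangle)$ be a cycle. Then the class of $[v]|z$ in $\D_d(V)$ is fixed by $SL^\pm(V)$.
\end{lemma}

\begin{proof}
Write $V=\langle v\rangle\oplus W$ and identify $V/\langle v\rangle$ with $W$. Define $\eta:\Omega_d(W)\to\Omega_{d+1}(V)$ by
\[
\eta(x_1|\cdots|x_r)=\sum_i(-1)^{|x_1|+\dots+|x_{i-1}|}\,x_1|\cdots|[v]x_i|\cdots|x_r.
\]
Expand $\delta\eta z$ by (\ref{bialgebra}). The terms in which $[v]$ stands alone between $x_{i-1}$ and $x_i$ cancel in pairs. What remains is
\[
\delta\eta z=\eta\delta z+[v]|z-(-1)^d\,z|[v].
\]
Thus $[v]|z$ and $(-1)^dz|[v]$ are homologous. The first cycle is fixed by the unipotent group $\mathrm{Hom}(W,\langle v\rangle)$, and the second by the opposite group $\mathrm{Hom}(\langle v\rangle,W)$. These two groups generate all elementary matrices, hence $SL(V)$. Finally, $[v]|z$ is fixed by the map which is $-1$ on $\langle v\rangle$ and $1$ on $W$.
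\end{proof}

\begin{definition}
For $x\in\Hp(A^m)$ let $\res(x)$ be the class of $[e_1]|x$ in $\D_{m-1}(A\oplus A^m)$. Let $O_m(R)$ be the image of $\res$.
\end{definition}

By Lemma \ref{invariant} the map $\res$ is $SL_m^\pm(A)$-invariant, so it is defined on $\Hp(W)$ for every oriented $W$ of rank $m$. For the same reason, $O_m(R)$ is canonically a submodule of $\D_{m-1}(V)$ for every oriented $V$ of rank $m+1$, and $[v]|x$ has class $\res(x)$ for every unimodular $v\in V$.

Lemma \ref{low} gives $O_1(R)=R$ and $O_2(R)=0$. Suppose that $m\geq2$ and that $|SL_m^\pm(A)|$ is invertible in $R$. Then the coinvariants of $\Hp_m$ embed in those of $H_m$, which vanish, and so $O_m(R)=0$. In particular, $O_m(\Z)$ is finite for $m\geq2$.

\subsection{An acyclic complex}
Let $V$ have rank $n\geq1$. For $0\leq a\leq n$ put $C_a(V)=\bigoplus_UH(U)$, where $U$ runs over the oriented summands of rank $a$. For $a=n$ we include all orientations of $V$. The map $\Delta_{a-1,1}$, followed by $H_1=R$ on the second factor, defines
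\[
\partial:C_a(V)\to C_{a-1}(V),\qquad
\partial[v_1,\dots,v_a]=\sum_i(-1)^{a-i}[v_1,\dots,\widehat{v_i},\dots,v_a].
\]
We have $\partial^2=0$ and $\partial(xy)=x\,\partial y+(-1)^{|y|}(\partial x)y$.

\begin{lemma}\label{acyclic}
There are linear maps $\tau:C_a(V)\to C_{a+1}(V)$, for $a<n$, with $\partial\tau+\tau\partial=1$. Hence $C(V)\otimes B$ is exact in degrees $a<n$ for every $R$-module $B$.
\end{lemma}

\begin{proof}
For a summand $U$, let $L_j(U)$ be the free abelian group on the sequences of $j$ vectors of $V$ whose images in $V/U$ are part of a basis. It is a complex under the above formula for $\partial$, with $L_0(U)=\Z$. The ring $A$ has stable rank one. By van der Kallen's theorem \cite[Theorem 2.6]{vdK}, $L(U)$ is therefore exact in degrees $j<n-\rk U$. Note that $L(U)\subset L(U')$ if $U'\subset U$.

For each chain $U_0\supsetneq\dots\supsetneq U_j$ of proper summands, without orientations, choose $w(U_0,\dots,U_j)\in L_{j+1}(U_j)$ such that
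\[
\partial w(U_0)=1,\qquad
\partial w(U_0,\dots,U_j)=\sum_{i=0}^j(-1)^iw(U_0,\dots,\widehat{U_i},\dots,U_j).
\]
This is possible by induction on $j$, since the right side is a cycle in $L_j(U_j)$ and $j\leq\rk U_0-\rk U_j<n-\rk U_j$.

Let $x\in C_a(V)$ be supported on $U_0$. Put $x_{U_0}=x$, and let $x_{U_0,\dots,U_j}$ be the part of $\partial x_{U_0,\dots,U_{j-1}}$ which is supported on $U_j$. Reading sequences as symbols, set
\[
\tau x=\sum_{j\geq0}(-1)^j\sum_{U_1,\dots,U_j}x_{U_0,\dots,U_j}\cdot w(U_0,\dots,U_j).
\]
In $\partial\tau x$ consider the terms where $\partial$ acts on $w$. The term $j=0$ is $x$. For $j\geq1$, the terms with $i=0$ add up to $-\tau\partial x$. Those with $0<i<j$ vanish after summation over $U_i$, because $\partial^2=0$. Those with $i=j$ have sign $+1$. They cancel against the terms where $\partial$ acts on $x_{U_0,\dots,U_{j-1}}$, which have sign $(-1)^{j-1}(-1)^j=-1$.
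\end{proof}

\section{Construction of cohomology classes}\label{construction}

\subsection{Adding one block}
Let $V$ be oriented of rank $n=a+m$, with $a\geq0$ and $m\geq1$. Put
\[
H^{(m)}(V)=\{h\in H(V)\mid\Delta_{n-b,b}h=0\text{ for }1\leq b<m\}.
\]
Consider the surjection
\[
\rho:(H_a\circ\Hp_m)(V)\to C_a(V)\otimes O_m(R),\qquad y|x\mapsto y\otimes\res(x),
\]
and let $Z_{a,m}(V)$ be the kernel of $\partial\rho$. The following result takes the place of the Eisenstein series.

\begin{proposition}\label{key}
For every $z\in Z_{a,m}(V)$ there is $h\in H^{(m)}(V)$ with $\Delta_{a,m}h=z$ in $(H_a\circ H_m)(V)$. If $R$ is a field, then $\Delta_{a,m}H^{(m)}(V)=Z_{a,m}(V)$.
\end{proposition}

\begin{proof}
We use induction on $a$. For $a=0$ take $h=z$. For $a=1$, the element $\partial\rho(z)$ is the class of $z$ in $\D_{m-1}(V)$. So $z=\overline\Delta h$ for some $h$, which is the assertion.

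Let $a\geq2$, and let $Y\subset Z_{a,m}(V)$ be the submodule of elements for which $h$ exists. Take a decomposition $V=\langle e\rangle\oplus W$ and a vector $w\in W$. Let $\gamma$ be the transvection which fixes $W$ pointwise and sends $e$ to $e+w$. For $z_1\in Z_{a-1,m}(W)$ we claim that
\begin{equation}\label{step}
(1-\gamma)([e]z_1)\in Y,\qquad
\rho\big((1-\gamma)([e]z_1)\big)=\big([e]-[e+w]\big)\rho(z_1).
\end{equation}
Here $[e]$ multiplies the first tensor factor. The formula holds because $\res$ is invariant. Its right side is a cycle, so our element lies in $Z_{a,m}(V)$.

Choose $h_1\in H^{(m)}(W)$ for $z_1$ by induction. By (\ref{bialgebra}), the part of $\Delta([e]h_1)$ whose second factor has rank between $1$ and $m$ is
\[
[e]z_1\pm h_1|[e].
\]
The last term is fixed by $\gamma$. Therefore $h=(1-\gamma)([e]h_1)$ lies in $H^{(m)}(V)$, and $\Delta_{a,m}h=(1-\gamma)([e]z_1)$. This proves (\ref{step}).

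Next we show $\ker\rho\subset Y$. The kernel is spanned by the elements $y|x$, with $y$ a symbol on a summand $U$ of rank $a$ and $\res(x)=0$. By (\ref{threeterm}) we may instead take $y=([e]-[e+w])y_1$, where $U=\langle e\rangle\oplus U_1$, $w\in U_1$ and $y_1\in H(U_1)$. Extend $U_1$ to a complement $W$ of $\langle e\rangle$. Then $W/U_1=V/U$, and $z_1=y_1|x$ lies in $Z_{a-1,m}(W)$. As $\gamma$ preserves $U$ and is trivial on $V/U$, we have $(1-\gamma)([e]z_1)=y|x$.

Finally we show $\rho(Y)=\rho(Z_{a,m}(V))$. The right side is the module of cycles in $C_a(V)\otimes O_m(R)$. By Lemma \ref{acyclic} it is spanned by the $\partial y\otimes\xi$ with $y$ a symbol of rank $a+1$. Again we may take $y=([e]-[e+w])y_1$, with $w$ and $y_1$ in a complement $W$ of $\langle e\rangle$. Then $\partial y=([e]-[e+w])\partial y_1$. Lift the cycle $\partial y_1\otimes\xi$ to $z_1\in Z_{a-1,m}(W)$ and apply (\ref{step}). We conclude that $Y=Z_{a,m}(V)$.

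Now let $R$ be a field, $h\in H^{(m)}(V)$ and $z=\Delta_{a,m}h$. Coassociativity gives $z\in H_a\circ\Hp_m$. If $a\geq1$, it also gives
\[
(1\circ\overline\Delta)\Delta_{a-1,m+1}h=\Delta_{a-1,1,m}h=(\Delta_{a-1,1}\circ1)z.
\]
So the class of the right side in $H_{a-1}\circ\D_{m-1}$ is zero. That class is $\partial\rho(z)$.
\end{proof}

\subsection{Coefficients in a field}

\begin{proof}[Proof of Theorem \ref{field}]
Let $c=(n_1,\dots,n_r)$ and $a_j=n_1+\dots+n_j$. For $0\leq j\leq r$, let $F^j$ be the space of those $h$ for which
\[
\Delta_{a_i-b,\,b,\,n_{i+1},\dots,n_r}h=0\qquad(i>j,\ 1\leq b<n_i).
\]
For $j=0$ the types listed here precede $c$, and every $c'\prec c$ refines one of them. Hence $F^0=F_c$, while $F^r=H(V)$.

Let $Y_j\subset\Hp_{n_{j+1}}\circ\dots\circ\Hp_{n_r}$ be defined by the residue conditions at the places $i>j$. Let $T_j\subset H_{a_j}\circ Y_j$ be the kernel of $\partial\rho$, applied to the factor $H_{a_j}$ and the block $j+1$. For $j=0$ and $j=r$ no condition is imposed, so $T_0=Z_c$ and $T_r=H(V)$. We show by descending induction that $\Delta_{a_j,n_{j+1},\dots,n_r}$ maps $F^j$ onto $T_j$.

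Assume this for some $j\geq1$. Then the image of $F^{j-1}$ is $T_j\cap(H^{(n_j)}\circ Y_j)$. By Proposition \ref{key}, the map $\Delta_{a_{j-1},n_j}\circ1$ sends $H^{(n_j)}\circ Y_j$ onto $Z_{a_{j-1},n_j}\circ Y_j$. The condition defining $T_j$ involves the first factor only through $\Delta_{a_j-1,1}$. So it holds automatically on $H^{(n_j)}\circ Y_j$ if $n_j\geq2$. If $n_j=1$ and $j<r$, it says exactly that the image satisfies the residue condition at $j$. In every case $F^{j-1}$ maps onto $T_{j-1}$.

For the dimensions, filter $H(V)$ by the $H^{(m)}(V)$. The graded pieces are the $Z_{n-m,m}(V)$. For $i<n$ we have $\dim C_i(V)=h_i\beta_n/(\beta_i\beta_{n-i})$. Lemma \ref{acyclic} therefore gives
\[
\frac{\dim Z_{a,m}(V)}{\beta_n}=\frac{h_a\pi_m}{\beta_a\beta_m}+\kappa_m\sum_{j=1}^a(-1)^j\frac{h_{a-j}}{\beta_{a-j}\beta_{m+j}}.
\]
Summing over $a+m=n$ yields (\ref{series}).
\end{proof}

\subsection{The minimal faces}
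Let $S_n\subset H_1\circ\dots\circ H_1$ be the common kernel of the sums (\ref{rescond}) for $c=(1,\dots,1)$, and put $S_0=R$. This is the top reduced homology of the quotient of the Tits building by $\Gamma$.

\begin{lemma}\label{minimal}
The map $\Delta_{1,\dots,1}:H_n\to S_n$ is surjective. The map of free modules whose kernel defines $S_n$ has a direct summand as its image. Moreover $\sum_n(\rk S_n)\,t^n/\beta_n=s(t)$.
\end{lemma}

\begin{proof}
Over a field, surjectivity is a case of Theorem \ref{field}. Over $\Z$ the subgroup $S_n(\Z)$ is saturated, so $S_n(\Z)/\ell$ embeds in $S_n(\F_\ell)$ for every prime $\ell$. The surjection $H_n/\ell\to S_n(\F_\ell)$ factors through this embedding. Hence $S_n(\Z)/\ell=S_n(\F_\ell)$, and $H_n\to S_n(\Z)$ is surjective modulo every prime. The first two assertions follow.

The kernel of $\Delta_{1,\dots,1}$ is an ideal by (\ref{bialgebra}), and it is stable under the components of $\partial$. So the homotopy of Lemma \ref{acyclic} descends to the complex with terms $\bigoplus_US(U)$. The cycles of degree $n-1$ in this complex form $S(V)$. We obtain $\sum_{a=0}^n(-1)^{n-a}\rk S_a/(\beta_a\beta_{n-a})=0$ for $n\geq1$, which is the last assertion.
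\end{proof}

\subsection{Faces with small blocks}

\begin{proposition}\label{glue}
Let $b\in\{2,3\}$, and suppose that $O_m(R)=0$ for $2\leq m\leq b$. Then every compatible family over $R$ on the faces with blocks of size at most $b$ is the restriction of a class in $H^{\cd}(\Gamma,R)$.
\end{proposition}

\begin{proof}
Write the family as $(\phi_c)$, indexed by types, and let $c$ be the first type with $\phi_c\neq0$. It suffices to find $h\in F_c$ with $\Delta_ch=\phi_c$; we then subtract the restrictions of $h$ and repeat.

Every proper refinement of $c$ precedes $c$, so $\phi_c$ is killed by $\overline\Delta$ in each block. Where $c$ has two adjacent entries $1$, the element $\phi_c$ is restricted from the type in which they are merged, so the sum (\ref{rescond}) vanishes there. By the statements on direct summands in Lemmas \ref{low} and \ref{minimal},
\begin{equation}\label{shape}
\phi_c\in S_{a_0}\circ\Hp_{m_1}\circ S_{a_1}\circ\dots\circ\Hp_{m_j}\circ S_{a_j}.
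\end{equation}
Here the $m_i$ are the entries of $c$ larger than one, and the $a_i\geq0$ are the lengths of the runs of entries $1$. We may assume that $\phi_c$ is a pure tensor, and we build $h$ from left to right.

The first factor lifts to $H_{a_0}$ by Lemma \ref{minimal}. Suppose that $h'\in F_{c'}$, on a summand $U$ of rank $a$, has been found for an initial segment $c'$ of $c$. Let the next factor be $x\in\Hp_m$. Then $h'|x\in Z_{a,m}$, since $O_m(R)=0$. Proposition \ref{key} gives $h''\in H^{(m)}$ with $\Delta_{a,m}h''=h'|x$, and this class lies in $F_{(c',m)}$.

Suppose instead that the next factor is $x\in S_i$. Then $c'$ ends with an entry larger than one, so $\Delta_{a-1,1}h'=0$. Lift $x$ to $y\in H_i$, realized on a complement of $U$ in the next member of the flag. By (\ref{bialgebra}) we have $\Delta_{a,1,\dots,1}(h'y)=h'|x$, and so $h'y\in F_{(c',1,\dots,1)}$.
\end{proof}

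\begin{proof}[Proof of Theorem \ref{main}]
Since $O_2(R)=0$, part (i) is the case $b=2$ of Proposition \ref{glue}. The condition in (ii) is necessary because $\Delta_{1,1}$ maps $H_2$ into $S_2$.

For sufficiency we may assume that the family is supported on one type $c$. It is then an element $\phi_c$ as in (\ref{shape}), with $j=r$ and all $m_i=2$. For each oriented subquotient of rank two, choose a linear section of $H_2\to S_2$. If $c'$ arises from $c$ by merging some disjoint pairs of adjacent entries $1$, define $\phi_{c'}$ by applying these sections to $\phi_c$ at the merged pairs. For all other types with entries at most two put $\phi_{c'}=0$. This family is compatible, because $\phi_c$ is primitive. Now (i) gives a class with the required restrictions.

The rank (\ref{rank}) results from summing the ranks of the modules (\ref{shape}) over $a_0+\dots+a_r=n-2r$, using Lemma \ref{minimal} and $\rk\Hp_2=2g$.
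\end{proof}

\section{The obstruction groups -- blocks of size three}\label{obstruction}

\subsection{Independence of the rank}

\begin{proposition}\label{stable}
Let $V$ have rank $n>m$. Suppose that $R$ is a field, or that $R=\Z$ and $m\leq3$. Then
\[
O_m(R)\to\D_{m-1}(V),\qquad\res(x)\mapsto[v_1]|\cdots|[v_{n-m}]|x,
\]
is an isomorphism which does not depend on the unimodular sequence $(v_i)$. For $R=\Z$ and $n\geq4$, the map $\Hp_4\to\D_3(V)$, $x\mapsto[v_1]|\cdots|[v_{n-4}]|x$, is surjective.
\end{proposition}

\begin{proof}
We use induction on $n$, first over a field. On $\bigoplus_{a=0}^n(H_a\circ\Omega)(V)$ define
\[
D(y|z)=\sum_{|y''|>0}y'|(y''|z)-y|\delta z.
\]
The part $a=0$ and the part $a>0$ are both copies of $\Omega(V)$, and $D$ is the differential of the cone of the identity. So this complex is acyclic. Filtering by $a$ gives a spectral sequence with $E^1_{a,d}=(H_a\circ\D_d)(V)$ which converges to zero. By induction, the row $d=m-1$ of $E^1$ reads, in the columns $0\leq a\leq n-m$,
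\[
\D_{m-1}(V)\leftarrow C_1\otimes O_m\xleftarrow{\ \partial\ }\cdots\xleftarrow{\ \partial\ }C_{n-m-1}\otimes O_m\xleftarrow{\ \partial\rho\ }H_{n-m}\circ\Hp_m.
\]
Here $C_a=C_a(V)$ and $O_m=O_m(R)$. By Lemma \ref{acyclic} and the surjectivity of $\rho$, we have $E^2_{a,d}=0$ if $a\geq2$ and $a+d\leq n-2$.

If $a\geq2$ and $a+d=n-1$, a $d^1$-cycle is an element $z\in Z_{a,m}(V)$. For the class $h$ of Proposition \ref{key}, the cycle $Dh$ equals $z$ up to terms of lower filtration. So $z$ is a permanent cycle.

Thus no higher differential enters the columns $a=0,1$ in total degree at most $n-2$. None leaves these columns, and so $E^2$ vanishes there. For $m=n-1$ this says that $\D_{m-1}(V)=O_m$. For $m\leq n-2$ it says that $\D_{m-1}(V)=(C_1/\partial C_2)\otimes O_m$. By Lemma \ref{acyclic}, $C_1/\partial C_2=R$, with every $[v]$ mapping to $1$. This completes the induction.

Over $\Z$, Lemma \ref{low} shows that the rows $d\leq2$ have the same description. Higher differentials into a row start in lower rows, so the argument applies to $m\leq3$. For $n\geq5$ it also shows that $d^1:(H_1\circ\D_3)(V)\to\D_3(V)$ is surjective. By Lemma \ref{invariant}, the image of $z\mapsto[v]|z$ does not depend on $v$. The last assertion follows by induction.
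\end{proof}

In particular, the group $O_3=\D_2(A^4)$ of Theorem \ref{three} is $O_3(\Z)$. It is finite, and Proposition \ref{glue} with $b=3$ proves Theorem \ref{three}(i). By Lemma \ref{low} we also have $O_3(k)=O_3\otimes k$ for every field $k$.

\subsection{The group $O_3$}

\begin{proof}[Proof of Theorem \ref{three}(ii)]
Let $R=\Z_{(\ell)}$ and $G_m=SL_m^\pm(A)$. To avoid a clash of notation, write $\mathbf H_m$ for the $G_m$-module $H(A^m)$. We first show that
\begin{equation}\label{vanish}
H_j(G_2,\mathbf H_2)=0\quad(j\leq2),\qquad H_j(G_3,\mathbf H_3)=0\quad(j\leq1).
\end{equation}
We use the spectral sequence
\[
H_j\big(G_m,H_q(\Gamma_m(N),\St_m\otimes R)\big)\Longrightarrow H_{j+q}(GL_m(\Z),\St_m\otimes R).
\]
For $m=3$ the abutment is $H^{3-j-q}(SL_3(\Z),R)$, since $\ell\geq5$. It vanishes for $j+q\leq1$ by Soul\'e \cite{So}, and this gives the second claim.

For $\Gamma'=\Gamma_2(N)$ or $SL_2(\Z)$, the module $H_1(\Gamma',\St_2\otimes R)=H^0(\Gamma',R)$ is generated by the sum of the loops around the cusps. An element of determinant $-1$ acts on it by $-1$. So for $m=2$ the abutment is zero. Hence $H_j(G_2,\mathbf H_2)=0$ for $j\leq1$, and $H_2(G_2,\mathbf H_2)\cong H_0(G_2,R(\det))=0$. This proves (\ref{vanish}).

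Now take $n$ large. The stabilizer in $G_n$ of an oriented flag is an extension of $\prod G_{n_i}$ by a group of order prime to $\ell$. By Shapiro's lemma, the homology of $G_n$ with values in $\Omega_d(A^n)$ is therefore a sum of groups $H_*(\prod G_{n_i},\bigotimes\mathbf H_{n_i})$ with $\sum(n_i-1)=d$. Recall that $\mathbf H_2$ is free, and that $\mathbf H_m$ has no coinvariants for $m\geq2$. With (\ref{vanish}) and the K\"unneth formula we get
\[
H_j(G_n,\Omega_d(A^n))=0\qquad(1\leq j+d\leq3).
\]
So the hyperhomology of $G_n$ with values in $\Omega(A^n)$ vanishes in degrees $2$ and $3$.

The other spectral sequence of hyperhomology has terms $H_j(G_n,\D_d)$. Here $\D_0=R$, $\D_1=0$, and $\D_2=O_3\otimes R$ with trivial action, by Proposition \ref{stable} and Lemma \ref{invariant}. It follows that
\[
d^3:H_3(G_n,R)\longrightarrow O_3\otimes R
\]
is an isomorphism.

The kernel of $SL_n(A)\to\prod_{p\mid N}SL_n(\F_p)$ has order prime to $\ell$. For large $n$, Quillen's computation \cite{Qu} shows that $SL_n(\F_p)$ has trivial homology in degrees $1$ and $2$, and $K_3(\F_p)=\Z/(p^2-1)$ in degree $3$. Conjugation by $GL_n(\F_p)$ is trivial on stable homology. Hence $H_3(G_n,R)=\bigoplus_{p\mid N}K_3(\F_p)\otimes R$.
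\end{proof}

\section{Torsion classes which vanish on the boundary}\label{interior}

We may assume that $M$ is prime to $3$. Let $N=3^\nu M$ vary with $\nu\geq1$, and put
\[
\widetilde H_j(n)=\varprojlim_\nu H_j(\Gamma_n(3^\nu M),\Z_3).
\]
Inverse limits are exact on systems of finitely generated $\Z_3$-modules. So we may tensor (\ref{ss}) with $\Z_3$ and pass to the limit.

\subsection{Passage to the limit}

\begin{lemma}\label{limit}
We have $\widetilde H_3(3)=0$. For all $n$ and all $j\leq3$, the edge map
\[
\widetilde H_j(n)\to\varprojlim_\nu\D_j\big((\Z/3^\nu M)^n\big)\otimes\Z_3
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Iwasawa algebra of the kernel of $SL_3(\Z_3)\to SL_3(\F_3)$. It is a Noetherian domain. The group $\Gamma_3(3M)$ has a resolution of length three by finitely generated projective modules. Hence $\widetilde H_3(3)$ embeds in a projective $\Lambda$-module. Its $\Lambda$-rank is the limit of the third Betti numbers in the tower, divided by the indices \cite{BLLS}. By L\"uck \cite{Lu} this limit is an $L^2$-Betti number of $\Gamma_3(3M)$. It is zero because $SL_3(\R)$ has no discrete series \cite{Bo,CG}. So $\widetilde H_3(3)=0$.

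It remains to show that $E^1_{d,q}$ has limit zero for $q\geq1$ and $d+q\leq3$. A system $(B_\nu)$ of finitely generated $\Z_3$-modules has limit zero if and only if, for all $\nu$ and $i$, the image of $B_{\nu'}$ lies in $3^iB_\nu$ for large $\nu'$. The parabolic subgroups of a given type are conjugate under $SL_n(\Z)$, which normalizes the tower. So it suffices to treat the system $H_q(\Gamma_Q,\St_Q\otimes\Z_3)$ for one standard $\sQ$.

The unipotent part of $\Gamma_Q$ acts trivially on $\St_Q$. It is an iterated extension of copies of $3^\nu M\Z$, compatibly with $\nu$. Its homology modulo $3^i$ in positive degrees is therefore killed by passing far enough up the tower. By the Hochschild--Serre spectral sequence we may replace $\Gamma_Q$ by $\prod\Gamma_{n_i}(3^\nu M)$.

The Steinberg homology of $\Gamma_2(3^\nu M)$ is free. In positive degrees it consists of $H_1=\Z$, on which the transition map is multiplication by the index, a non-trivial power of $3$. The K\"unneth formula now settles all types with entries at most two.

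The only case left is $d=2$, $q=1$, with one block of size three. Here we may take $n=3$. By what has just been shown, the limit of $E^1_{2,1}$ supports no differential. It is thus a quotient of $\widetilde H_3(3)=0$.
\end{proof}

The next statement is, for $M=1$, contained in Calegari's description of stable completed homology \cite{Ca}. We give the short argument needed here.

\begin{lemma}\label{nonzero}
For large $n$ we have $\widetilde H_3(n)\neq0$.
\end{lemma}

\begin{proof}
Let $G=SL_n(\Z_3)\times SL_n(\Z/M)$. The limit of the Hochschild--Serre spectral sequences is
\[
H_i^{\mathrm{cont}}(G,\widetilde H_j(n))\Longrightarrow H_{i+j}(SL_n(\Z),\Z_3).
\]
By Lemmas \ref{limit} and \ref{low} we have $\widetilde H_1(n)=0$. By Lemma \ref{limit}, Proposition \ref{stable} and Lemma \ref{invariant}, the perfect group $G$ acts trivially on $\widetilde H_2(n)$. So the term $(i,j)=(1,2)$ vanishes. If $\widetilde H_3(n)$ were zero, then $H_4(SL_n(\Z),\Z_3)$ would map onto $H_4^{\mathrm{cont}}(G,\Z_3)$, and hence onto $\varprojlim H_4(SL_n(\Z/3^\nu),\Z_3)$.

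Take $n$ in the range of homological stability, which does not depend on $\nu$ \cite{vdK}. For $B=\Z$ or $\Z/3^\nu$, the space $BSL(B)^+$ is simply connected and $K_2(B)\otimes\Z_3=0$. For a $2$-connected space the Hurewicz map in degree four is an isomorphism away from $2$. Therefore $H_4(SL_n(B),\Z_3)=K_4(B)\otimes\Z_3$.

Now $K_4(\Z)=0$ by Rognes \cite{Ro}. On the other hand, continuity \cite{Pa}, the theorem of Hesselholt and Madsen \cite{HM}, and local duality give
\[
\varprojlim_\nu K_4(\Z/3^\nu)\otimes\Z_3=K_4(\Z_3;\Z_3)=H^2(\Q_3,\Z_3(3))\cong\Z/3.
\]
This is a contradiction.
\end{proof}

\subsection{Interior cohomology for $SL_4$}
Let $H_!^*$ denote the image of the cohomology with compact supports. For general results on the residual classes which appear below, see \cite{RS}.

\begin{lemma}\label{rational}
For $\Gamma=\Gamma_4(N)$ we have $H^6_!(\Gamma\backslash X,\C)=0$.
\end{lemma}

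\begin{proof}
By Poincar\'e duality it suffices to treat degree three. We regard $\Gamma\backslash X$ as a component of an adelic quotient of $GL_4$. An interior class comes from the $(\mathfrak{sl}_4,SO(4))$-cohomology of the discrete spectrum \cite[Chapter 3]{HR}. By \cite{MW}, that spectrum consists of characters, cuspidal representations, and the Speh representations $J(\sigma)$ with $\sigma$ cuspidal on $GL_2$. Characters have cohomology only in degrees $0,4,5,9$, and cuspidal representations only in degrees $4,5$.

If $J(\sigma)$ has cohomology, its infinitesimal character forces $\sigma_\infty$ to be the discrete series of weight three. The constant term along the parabolic subgroup of type $(2,2)$ embeds $J(\sigma)$ in
\[
I(\sigma)=\mathrm{Ind}\big(\sigma|\det|^{-1/2}\otimes\sigma|\det|^{1/2}\big).
\]
Every $SO(4)$-type of $I(\sigma)$ contains a weight $(i,j)$ of $SO(2)\times SO(2)$ with $|i|,|j|\geq3$. The weights of $\bigwedge^q(\mathfrak{sl}_4/\mathfrak{so}_4)$ satisfy $|i|+|j|\leq2q$. So the cochain complex of $I(\sigma)$ vanishes below degree three, and $H^3$ of $J(\sigma)$ injects into $H^3$ of $I(\sigma)$.

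By \cite[III, 3.3]{BW}, the cohomology of $I(\sigma)$ is the tensor product of a summand of the cuspidal cohomology of the faces of type $(2,2)$ with the exterior algebra of the split component. In its lowest degree it maps isomorphically onto that summand. Restriction to a face is computed by the constant term \cite{S1}, and different $\sigma$ give different summands. Hence a class of degree three from the discrete spectrum which vanishes on the boundary is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Take $n$ large. With the standard basis vectors as $v_i$, the surjections $\Hp_4\to\D_3(A^n)$ of Proposition \ref{stable} are compatible with $\nu$. By Lemma \ref{limit} they give a surjection $\widetilde H_3(4)\to\widetilde H_3(n)$. So $\widetilde H_3(4)\neq0$ by Lemma \ref{nonzero}.

By Lemma \ref{limit} again, a non-zero element of $\widetilde H_3(4)$ has a non-zero image under the edge map
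\[
H_3(\Gamma_4(N),\Z_3)\to H^6(\Gamma_4(N),\Z_3)
\]
for all large $\nu$. The image of this map is $H_!^6(\Gamma_4(N)\backslash X,\Z)\otimes\Z_3$. The integral interior group is finite by Lemma \ref{rational}, so it contains a class $x$ of order three.

Now let $n\geq4$ be arbitrary, and let $W=\langle e_5,\dots,e_n\rangle\subset A^n$. For each complement $U$ of $W$, transport $x$ to $x_U\in\Hp(U)$. For each upper unitriangular $u\in GL(W)$ put $y_u=u[e_5,\dots,e_n]$. The classes $x_Uy_u$ are killed by $3$, and there are $N^{4(n-4)+(n-4)(n-5)/2}=N^{\cd-6}$ of them. Since $x$ is primitive,
\[
\Delta_{4,1,\dots,1}(x_Uy_u)=x_U\,|\,\Delta_{1,\dots,1}y_u.
\]
The flag of $W$ defined by $ue_n,\dots,ue_5$ occurs in $\Delta_{1,\dots,1}y_{u'}$ only for $u'=u$, and then with coefficient $\pm1$. So the classes $x_Uy_u$ are linearly independent over $\F_3$.
\end{proof}

\section{Relation to earlier work and open questions}\label{comparison}

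\subsection{The complex dimension formula}
We refer to the version of \cite{S2} dated March 2020. Its Theorem 1.2 gives the dimension
\begin{equation}\label{old}
\binom{n-r}{r}\cdot\frac{\beta_n}{\beta_2^r\,2^{n-2r}}\cdot(2g)^r,
\end{equation}
which is that of the space of all cuspidal families on the faces in $\{\sP\}$. It is obtained from (\ref{rank}) on replacing $s(t)$ by $(1-t/2)^{-1}$.

The proof in \cite{S2} uses classes which restrict to a given cuspidal class on one face and to zero on all other faces in $\{\sP\}$. By Theorem \ref{main}(ii) such classes exist, even over $\Z$, if the face has no two adjacent blocks of size one. Otherwise they do not exist, even over $\C$. The reason is the residue theorem on the modular curve of the merged block. So, for $g>0$, formula (\ref{old}) counts the families which extend exactly when $n-2r\leq1$.

\begin{example}
Let $N=7$, $n=4$ and $r=1$. Then $2g=6$, the curve $X(7)$ has $24$ cusps, and $\beta_4/\beta_2^2=8550$. The types $(2,1,1)$, $(1,2,1)$, $(1,1,2)$ together contribute a lattice of rank $8550\cdot6\cdot(23+24+23)$. Formula (\ref{old}) gives $8550\cdot6\cdot72$.
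\end{example}

\subsection{Results based on the Steinberg module}
Lee and Szczarba \cite{LS} proved that $H_n\to S_n$ is bijective for $N=3$. Miller, Patzt and Putman \cite{MPP} proved that it is surjective for prime level, and bijective exactly for primes up to $5$. Their lower bound for the rank is the contribution of the two types $(1,\dots,1)$ and $(2,1,\dots,1)$ in Theorem \ref{main}. For $N=5$, Lemma \ref{minimal} gives $\rk S_n=11,\ 621,\ 176331$ for $n=2,3,4$, in agreement with their table. Pal \cite{Pal} extended the surjectivity to primes of Euclidean number rings. Scalamandre \cite{Sc} determined the multiplicity of the finite Steinberg representation over $\C$.

\subsection{Sources of the method}
The relation between $\St_n$ and the Steinberg modules of Levi subgroups was applied to arithmetic groups by Reeder \cite{Re}. The product and its Koszul property are studied in \cite{MNP}. Coproducts of the form (\ref{coproduct}) appear in \cite{KPT,AMP,BCGP}. The link between Steinberg coinvariants and homological stability for reductive Borel--Serre spaces is discussed in \cite{OJ,RW}.

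Lemma \ref{invariant} and the degeneration in Proposition \ref{stable} are modelled on the stability arguments of Suslin \cite{Su} and of Nesterenko and Suslin \cite{NS}. Suspension by the two vectors $e$ and $e+w$ occurs in a different role in \cite{MPP}. The idea that the $K$-theory of finite and $p$-adic rings produces homology classes of congruence subgroups is taken from \cite{Ca,CV}.

\subsection{What remains open}
Theorem \ref{field} reduces the top degree cohomology over any field to the spaces $\Hp_m$ and their quotients $O_m(k)$. We do not compute $\Hp_m$ for $m\geq3$. Over $\C$ the space $\Hp_3$ contains the cuspidal cohomology of $\Gamma_3(N)$ in degree three, for which no formula is known. Nor do we determine $O_3$ at the primes dividing $6N$, or $O_m(k)$ for $m\geq4$ when the characteristic divides $|SL_m(\Z/N)|$. The proof of Theorem \ref{torsion} gives no bound for $\nu$, and we do not know whether non-zero primitive integral classes exist for any $n\geq5$.

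\end{document}
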